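\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{corollary}[definition]{Corollary}
\DeclareMathOperator{\tr}{tr}

\title{On the Minimum Decoding Delay of Rate $1/2$ Complex Orthogonal Designs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A complex orthogonal design (COD) with parameter $[p,n,k]$ gives a space-time block code for $n$ antennas with rate $k/p$ and decoding delay $p$. Balanced CODs, a special class of rate $1/2$, are known to have $p\ge 2^{n/2}$. In this paper, we remove the balance conditions. Every COD of rate at least $1/2$ has $p\ge\lfloor 2^{n/2-1}\rfloor$, and this is the exact minimum when $8\mid n$. Every conjugation separated COD of rate at least $1/2$ has $p\ge\lfloor 2^{n/2}\rfloor$, and this is the exact minimum for all even $n$. When linear processing is allowed, we prove that rate at least $1/2$ forces $p\ge 2^{n/2-O(\log^2 n)}$. We also prove that the rate is then at most $1/2+1/n$, which is tight for even $n$.
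\end{abstract}

\section{Introduction}

\emph{Complex orthogonal designs} (CODs) entered wireless communication through the codes of Alamouti \cite{Ala98} and Tarokh \emph{et al}. \cite{TJC99}. A COD $[p,n,k]$ sends $k$ symbols from $n$ antennas in $p$ time slots. One wants the \emph{rate} $k/p$ to be large and the \emph{decoding delay} $p$ to be small.

Liang \cite{Lia03} showed that the largest rate is $1/2+1/n$ for even $n$ and $1/2+1/(n+1)$ for odd $n$. Adams \emph{et al}. \cite{AKP07,AKM10} found the least delay at this rate, which is of order $2^n/\sqrt n$. These results assume that each nonzero entry is a single variable, up to sign and conjugation. If entries may be linear combinations, the best rate bound we know of is $3/4$ for $n\ge3$, due to Wang and Xia \cite{WX03}.

At rate $1/2$ the delay can be as low as about $2^{n/2}$ \cite{TJC99,DR12,ADK11}. Its exact minimum is posed as an open problem in \cite{ADK11}, where \emph{balanced} CODs (BCODs) are introduced. For BCODs with $n=2m$ columns, $p\ge2^m$ was proved in \cite{ADK11} when $4\nmid m$, and by Liu, Li and Kan \cite{LLK13} when $4\mid m$. Gao, Li and Kan \cite{GLK22} later showed that the indecomposable BCOD with $2m$ columns is unique. They also report an independent proof of $p\ge 2^m$, by Das, for a slightly larger class. For unrestricted designs, Das and Rajan \cite{DR12} settled $n=9$ with linear processing, but we know of no earlier lower bound exponential in $n$.

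In this paper, we prove such a bound for all designs of rate at least $1/2$.
\begin{itemize}
\item Every such COD has $p\ge\lfloor2^{n/2-1}\rfloor$. This solves the problem of \cite{ADK11} for CODs when $8\mid n$, and solves it up to a constant factor for every $n$.
\item Of the three conditions defining a BCOD, conjugation separation alone implies $p\ge2^m$. This contains the theorem of \cite{ADK11,LLK13}.
\item With linear processing, the minimum delay is $2^{n/2-O(\log^2n)}$. On the way we extend Liang's rate bound to linear processing for all even $n$.
\end{itemize}
We do not obtain the exact minimum for general CODs when $8\nmid n$.

The delay bounds come from the entropy of a random walk on the design. Differentiating entropy along a semigroup is a standard method. The convexity inequality that we use for the derivative is a form of the thermodynamic-kinetic uncertainty relation of Vo, Van Vu and Hasegawa \cite{VVH22}, and we prove the versions we need.

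Section 2 fixes the notation. Section 3 attaches a graph to a COD and studies its spectrum. Section 4 proves the delay bounds and their tightness. Section 5 treats linear processing.

\section{Definitions and notations}

\begin{definition}\cite{TJC99}
A \emph{COD} $G[p,n,k]$ is a $p\times n$ matrix with entries from $\{0,\pm z_1,\pm z_1^*,\dots,\pm z_k,\pm z_k^*\}$ satisfying
$$G^HG=(|z_1|^2+\dots+|z_k|^2)I_n .$$
If the entries are arbitrary complex linear combinations of the $z_i$ and $z_i^*$, we call $G$ a COD \emph{with linear processing}. Zero rows are allowed.
\end{definition}

\begin{definition}
A COD is \emph{conjugation separated} if no row contains both an entry $\pm z_i$ and an entry $\pm z_j^*$.
\end{definition}

A BCOD is a conjugation separated COD $[2k,2m,k]$ in which each row has $m$ zeros and a certain submatrix attached to each variable is skew-symmetric. The last two conditions play no role below. We use the following construction only to show tightness.

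\begin{theorem}\label{thm:adk}\cite{ADK11}
For every integer $m\ge1$ there is a BCOD $[2^m,2m,2^{m-1}]$.
\end{theorem}

From now on $m=n/2$, which need not be an integer. Both entropy arguments use the even convex function
\begin{equation}\label{eq:psi}
\psi(x)=x\ln\frac{1+x}{1-x}=\sum_{j\ge1}\frac{2x^{2j}}{2j-1},\qquad |x|<1,
\end{equation}
with $\psi(\pm1)=\infty$. It satisfies
\begin{equation}\label{eq:psi2}
(a-b)(\ln a-\ln b)=(a+b)\,\psi\Big(\frac{a-b}{a+b}\Big),\qquad
\int_0^1\frac{\psi(x)}{x}\,dx=2\ln2 .
\end{equation}

The idea is as follows. We record conjugation patterns and zero patterns as $n$ bits on the vertices of a graph. At rate $1/2$, a step of the random walk changes at most two bits on average. So the walk forgets its initial bits slowly, and for that long it must keep producing entropy. The total entropy is at most the logarithm of the number of vertices.

\section{The incidence graph}

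In this section $G$ is a COD $[2k,n,k]$.

\begin{definition}
The \emph{incidence graph} of $G$ has $N=4k$ vertices: the $2k$ \emph{symbols} $z_1,z_1^*,\dots,z_k,z_k^*$, and the $2k$ rows. A symbol $x$ and a row $r$ are joined by an edge of \emph{color} $c$ if $G(r,c)=\pm x$.
\end{definition}

Each variable occurs exactly once in each column, with or without conjugation. Hence there are $nk$ edges, the average degree is $m$, and each vertex meets at most one edge of each color. The next lemma restates the zero blocks in Liang's normal form \cite{Lia03}.

\begin{lemma}\label{lem:local}
If $x$ and $r$ are joined by an edge of color $c$, then $c$ is the only color present at both $x$ and $r$.
\end{lemma}
\begin{proof}
Suppose $d\ne c$ is present at both, and let $G(r,d)=\pm y$. Row $r$ contributes $\pm x^*y$ to the inner product of columns $c$ and $d$. Another row must cancel this monomial. Since $x$ occurs only once in column $c$, that row has $\pm y^*$ in column $c$ and $\pm x^*$ in column $d$. But column $d$ contains $\pm x$, so it does not contain $\pm x^*$.
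\end{proof}

Let $\sigma$ be $-1$ on symbols and $+1$ on rows. For each color $c$, put
$$\tau_c(v)=\begin{cases}\sigma(v),&\text{if color $c$ is present at $v$},\\-\sigma(v),&\text{otherwise},\end{cases}
\qquad w=\sum_{c=1}^n\tau_c .$$
For functions on the vertices, let $\langle f,g\rangle=N^{-1}\sum_vf(v)g(v)$, and let $Lf(v)=\sum_{u\sim v}(f(v)-f(u))$ be the Laplacian. On an edge $xr$ write $\nabla f=f(r)-f(x)$. Then $\langle f,Lg\rangle=N^{-1}\sum_{\text{edges}}\nabla f\,\nabla g$.

\begin{lemma}\label{lem:id}
The following identities hold.
\begin{itemize}
\item[(1)] $L\sigma=n\sigma+w$ and $\langle\sigma,w\rangle=0$.
\item[(2)] $\sum_c\langle\tau_c,L\tau_c\rangle+\langle w,L\sigma\rangle=2n$.
\end{itemize}
\end{lemma}
\begin{proof}
For (1), the degree of a vertex is $\sum_c(1+\sigma\tau_c)/2=(n+\sigma w)/2$. The graph is bipartite, so $L\sigma=2\sigma\deg=n\sigma+w$. The average degree is $n/2$, so $\langle\sigma,w\rangle=0$.

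For (2), take an edge $xr$ of color $c$. Then $\nabla\tau_c=\nabla\sigma=2$. If $d\neq c$ and $\tau_d(r)=1$, then $\tau_d(x)=1$ by Lemma \ref{lem:local}. Thus $\nabla\tau_d\in\{0,-2\}$ for $d\ne c$. If $-2$ occurs $\ell$ times, then
$$\sum_{d=1}^n(\nabla\tau_d)^2+\nabla w\,\nabla\sigma=4(1+\ell)+2(2-2\ell)=8 .$$
Sum over the $nk$ edges and divide by $4k$.
\end{proof}

For each eigenvalue $\mu\ge0$ of $L$, let $\Pi_\mu$ be the orthogonal projection onto its eigenspace, and put
$$s_\mu=\|\Pi_\mu\sigma\|^2,\qquad q_\mu=\frac1n\sum_c\langle\tau_c,\Pi_\mu(\tau_c+\sigma)\rangle .$$
The numbers $q_\mu$ may be negative, but only in a controlled way.

\begin{corollary}\label{cor:spec}
We have
$$\sum_\mu q_\mu=1,\qquad\sum_\mu\mu q_\mu=2,\qquad\sum_\mu(\mu-n)s_\mu=0,\qquad q_\mu\ge\frac{\mu(\mu-n)}{n^2}s_\mu .$$
\end{corollary}
\begin{proof}
The three equalities are immediate from Lemma \ref{lem:id}, which also gives $\Pi_\mu w=(\mu-n)\Pi_\mu\sigma$. By the Cauchy--Schwarz inequality,
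$$nq_\mu\ge\frac1n\|\Pi_\mu w\|^2+\langle w,\Pi_\mu\sigma\rangle=\Big(\frac{(\mu-n)^2}{n}+\mu-n\Big)s_\mu .\qedhere$$
\end{proof}

\section{Minimal decoding delay}

The delay bounds rest on the following estimate for the connected components. Write $C(u)$ for the component containing $u$.

\begin{lemma}\label{lem:key}
Let $n\ge5$. The incidence graph of a COD $[2k,n,k]$ satisfies
$$\frac1N\sum_u\log_2|C(u)|\ge m+s_0 .$$
\end{lemma}
\begin{proof}
Let $P_t=e^{-tL}$. This matrix is symmetric and stochastic, and for $t>0$ we have $P_t(u,v)>0$ exactly when $v\in C(u)$. Put
$$h(t)=-\frac1N\sum_{u,v}P_t(u,v)\ln P_t(u,v).$$
Then $h(0)=0$ and $h(\infty)=N^{-1}\sum_u\ln|C(u)|$.

We first bound $h'$. For a vertex $u$ and an edge $xr$ of color $c$ in $C(u)$, write $a=P_t(u,r)$ and $b=P_t(u,x)$. By \eqref{eq:psi2}, and because $\psi$ is even,
$$h'(t)=\frac1N\sum_{u,\,xr}(a-b)(\ln a-\ln b)=\sum_{u,\,xr}\frac{a+b}{N}\,\psi\Big(\tau_c(u)\frac{a-b}{a+b}\Big).$$
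The weights $(a+b)/N$ add up to $2nk/N=m$. The function $(\tau_c+\sigma)/2$ equals $\sigma$ at the ends of edges of color $c$ and vanishes elsewhere. So the sum of $a-b$ over the edges of color $c$ is $\frac12(P_t(\tau_c+\sigma))(u)$. Jensen's inequality now gives
$$h'(t)\ge m\,\psi(y(t)),\qquad y(t)=\frac1n\sum_c\langle\tau_c,P_t(\tau_c+\sigma)\rangle=\sum_\mu q_\mu e^{-\mu t}.$$

Next we compare $y(t)$ with $e^{-2t}$. By Corollary \ref{cor:spec},
$$y(t)-e^{-2t}=\sum_\mu q_\mu\delta_t(\mu),\qquad\delta_t(\mu)=e^{-\mu t}-e^{-2t}+(\mu-2)te^{-2t}\ge0 .$$
Bound $\psi$ below by its tangent at $e^{-2t}$ and integrate over $t$. By \eqref{eq:psi2},
\begin{equation}\label{eq:h}
h(\infty)\ge m\ln2+m\sum_\mu q_\mu\Delta(\mu),\qquad\Delta(\mu)=\int_0^\infty\psi'(e^{-2t})\,\delta_t(\mu)\,dt .
\end{equation}
Since $\psi'(x)=\sum_j\frac{4j}{2j-1}x^{2j-1}$, termwise integration gives
$$\Delta(\mu)=\sum_{j\ge1}\frac{4j}{2j-1}\Big(\frac1{\mu+4j-2}-\frac1{4j}+\frac{\mu-2}{16j^2}\Big)
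=\sum_{j\ge1}\frac{(\mu-2)^2}{4j(2j-1)(\mu+4j-2)} .$$

Finally we bound the sum in \eqref{eq:h}. Put $g(\mu)=\mu\Delta(\mu)$. Each factor $\mu/(\mu+4j-2)$ is increasing. Also $(\mu-2)^2$ is at most $(n-2)^2$ on $[0,n]$ and at least $(n-2)^2$ on $[n,\infty)$. Hence $(\mu-n)(g(\mu)-g(n))\ge0$ for all $\mu\ge0$. Using $\Delta\ge0$ and Corollary \ref{cor:spec}, and then keeping only the term $\mu=0$,
$$m\sum_\mu q_\mu\Delta(\mu)\ge\frac1{2n}\sum_\mu(\mu-n)g(\mu)s_\mu=\frac1{2n}\sum_\mu(\mu-n)(g(\mu)-g(n))s_\mu\ge\frac{g(n)}2s_0 .$$
The term $j=1$ shows $g(n)\ge g(5)\ge45/28>2\ln2$. Thus $h(\infty)\ge(m+s_0)\ln2$.
\end{proof}

We can now prove the main theorem.

\begin{theorem}\label{thm:main}
Let $G[p,n,k]$ be a COD with $k/p\ge1/2$. Then $p\ge\lfloor2^{n/2-1}\rfloor$. If $G$ is conjugation separated, then $p\ge\lfloor2^{n/2}\rfloor$.
\end{theorem}
\begin{proof}
For $n\le4$ both claims follow from $p\ge n$, so let $n\ge5$. Set all but $\lceil p/2\rceil$ variables to zero, and append a zero row if $p$ is odd. This gives a COD $[2k,n,k]$, where now $k=\lceil p/2\rceil$, and it preserves conjugation separation. It suffices to prove $2k\ge2^{m-1}$, respectively $2k\ge2^m$, with strict inequality when there is a zero row.

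Lemma \ref{lem:key} gives $\log_2(4k)\ge m$. The inequality is strict if the graph has an isolated vertex. This proves the first claim.

Now let $G$ be conjugation separated. The vertices split into two parts with no edge between them. One part consists of $z_1,\dots,z_k$ and the rows containing them, and the other part is the rest. Write their sizes as $2k(1\pm\epsilon)$. Each part has $k$ symbols, so the sums of $\sigma$ over the parts are $\pm2k\epsilon$. The indicator functions of the parts lie in the kernel of $L$, so
$$s_0\ge\frac1{4k}\Big(\frac{(2k\epsilon)^2}{2k(1+\epsilon)}+\frac{(2k\epsilon)^2}{2k(1-\epsilon)}\Big)\ge\epsilon^2 .$$
Every component lies in one part, so
$$\frac1N\sum_u\log_2|C(u)|\le\log_2(2k)+\sum_\pm\frac{1\pm\epsilon}2\log_2(1\pm\epsilon)\le\log_2(2k)+\epsilon^2 .$$
The last step holds because the sum is a power series in $\epsilon^2$, without constant term, whose coefficients are positive and add up to $1$. The first step is strict if there is an isolated vertex. Lemma \ref{lem:key} now gives $\log_2(2k)\ge m$, strictly if there is a zero row.
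\end{proof}

The second bound is attained for even $n$ by Theorem \ref{thm:adk}. For $8\mid n$, the delay $2^{m-1}$ is reached in \cite{DR12} with some entries scaled by $1/\sqrt2$. The classical spinor construction reaches it without scaling, as we now check.

\begin{lemma}\label{lem:spin}
If $8\mid n$, there is a COD $[2^{m-1},n,2^{m-2}]$.
\end{lemma}
\begin{proof}
Take a complex space with orthonormal basis $e_S$, $S\subseteq\{1,\dots,m\}$. Let $c_ie_S=(-1)^{|\{j\in S:j<i\}|}e_{S\cup\{i\}}$ for $i\notin S$, and $c_ie_S=0$ otherwise. The Hermitian matrices
$$\gamma_i=c_i+c_i^H,\qquad\gamma_{m+i}=\sqrt{-1}\,(c_i-c_i^H)\qquad(1\le i\le m)$$
anticommute and square to $I$. The first $m$ are real and the others are imaginary. Since $4\mid m$, the antiunitary map $\Theta\xi=\gamma_1\cdots\gamma_m\bar\xi$ anticommutes with every $\gamma_a$ and satisfies $\Theta^2=I$. It sends $e_S$ to $\pm e_{S'}$, where $S'$ is the complement of $S$.

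Choose one set $S_l$ from each of the $2^{m-2}$ complementary pairs of sets of even size. Put $\xi=\sum_l\big(z_le_{S_l}+\Theta(z_le_{S_l})\big)$. Then $\Theta\xi=\xi$ and $\|\xi\|^2=2\sum_l|z_l|^2$.

For $a\ne b$, the number $\xi^H\gamma_a\gamma_b\xi$ is imaginary because $\gamma_a\gamma_b$ is skew-Hermitian. It is real because $\gamma_a\gamma_b$ commutes with $\Theta$. So the vectors $\gamma_a\xi$ are orthogonal, each of norm $\|\xi\|$. Hence the $n$ vectors $c_i\xi$ and $c_i^H\xi$, which equal $\frac12(\gamma_i\mp\sqrt{-1}\gamma_{m+i})\xi$, are orthogonal with squared norm $\sum_l|z_l|^2$. They are supported on the $2^{m-1}$ sets of odd size, and their entries are $0$, $\pm z_l$ or $\pm z_l^*$. Take them as the columns.
\end{proof}

\begin{corollary}\label{cor:exact}
Among CODs with $n$ columns and rate at least $1/2$, the minimum delay is $2^{n/2-1}$ if $8\mid n$. For every $n$ it lies between $\lfloor2^{n/2-1}\rfloor$ and $2^{\lceil n/2\rceil}$. Among the conjugation separated ones, it is $2^{n/2}$ for every even $n$.
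\end{corollary}
\begin{proof}
Combine Theorem \ref{thm:main} with Lemma \ref{lem:spin} and Theorem \ref{thm:adk}, deleting a column when $n$ is odd.
\end{proof}

\section{Linear processing}

Let $G[p,n,k]$ be a COD with linear processing. There is no incidence graph now, so we work with matrices. Throughout, $\langle X,Y\rangle=\tr X^HY$ and $\|X\|^2=\langle X,X\rangle$. Put $K=2k$, and define $\theta$ by
$$\frac kp=\frac12+\frac\theta n,\qquad\text{that is,}\qquad\frac Kp=1+\frac\theta m .$$

Let $x\in\mathbb R^K$ list the real and imaginary parts of the variables. Write column $i$ of $G$ as $\sqrt2A_ix$, with $A_i$ a complex $p\times K$ matrix, and let $B_i=\overline{A_i}$. Orthogonality says $2x^TA_i^HA_jx=\delta_{ij}x^Tx$ for all real $x$. Equivalently,
\begin{equation}\label{eq:car}
A_i^HA_j+B_j^HB_i=\delta_{ij}I_K .
\end{equation}
In particular, $A_i$ and $B_i$ have operator norm at most $1$. Put $P=\sum_iA_i^HA_i$ and $Q=\sum_iA_iA_i^H$. Then $P+\bar P=nI$, $\tr P=\tr Q=mK$ and $0\le Q\le nI$. Define
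$$T_{ij}=B_iA_j^H+B_jA_i^H,\qquad\eta=\frac1K\Big(\|P-mI\|^2+\|Q-(m+\theta)I\|^2\Big).$$

\begin{lemma}\label{lem:trace}
$\frac12\sum_{i,j}\|T_{ij}\|^2+\eta K=(1-\theta)mK$.
\end{lemma}
\begin{proof}
Expanding the norm and then using \eqref{eq:car},
$$\frac12\sum_{i,j}\|T_{ij}\|^2=\tr P\bar P+\sum_{i,j}\tr\big(A_i^HA_j\,B_i^HB_j\big)=\tr P\bar P+\tr P-\tr Q^2 .$$
Here $\tr P\bar P=m^2K-\|P-mI\|^2$. The mean eigenvalue of $Q$ is $mK/p=m+\theta$, so $\tr Q^2=(m+\theta)mK+\|Q-(m+\theta)I\|^2$. Substituting gives the lemma.
\end{proof}

The left side is nonnegative, so $\theta\le1$. Together with the designs of \cite{Lia03}, this proves the following.

\begin{theorem}\label{thm:rate}
Every COD with linear processing has rate at most $1/2+1/n$. For even $n$ this rate is attained.
\end{theorem}

For the delay we need a matrix version of the random walk. Given $d\times d$ matrices $Y_1,\dots,Y_n$, let
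$$\mathcal L(X)=\frac12\sum_i\big([Y_i^H,[Y_i,X]]+[Y_i,[Y_i^H,X]]\big).$$
This operator is self-adjoint, with $\langle X,\mathcal LX\rangle=\frac12\sum_i(\|[Y_i,X]\|^2+\|[Y_i^H,X]\|^2)$. Since $-\mathcal L$ has Lindblad form \cite{Lin76}, the maps $e^{-t\mathcal L}$ for $t\ge 0$ are completely positive. They preserve the trace and the identity matrix.

\begin{lemma}\label{lem:tur}
Let $\rho_0\ge0$ have trace $1$, let $\rho_t=e^{-t\mathcal L}\rho_0$, and let $Z_1,\dots,Z_n$ be any $d\times d$ matrices. Put
\begin{gather*}
a=\sum_i\tr\rho_t(Y_iY_i^H+Y_i^HY_i),\qquad D=\sum_i\tr\rho_t(Z_iZ_i^H+Z_i^HZ_i),\\
J=\sum_i\tr\rho_t(Y_iZ_i^H-Z_i^HY_i).
\end{gather*}
Then $\ln d\ge\int_0^\infty a\,\psi\big(|J|/\sqrt{aD}\big)\,dt$, where the integrand is $0$ if $J=0$.
\end{lemma}
\begin{proof}
First let $\rho_0$ be positive definite. Fix $t$ and work in an eigenbasis of $\rho_t$, with eigenvalues $\pi_\alpha$. Put
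$$\omega_{i\alpha\beta}=|Y_i(\alpha,\beta)|^2(\pi_\alpha+\pi_\beta),\qquad x_{\alpha\beta}=\frac{\pi_\alpha-\pi_\beta}{\pi_\alpha+\pi_\beta}.$$
Then $a=\sum\omega_{i\alpha\beta}$. By \eqref{eq:psi2}, the entropy $S(t)=-\tr\rho_t\ln\rho_t$ has derivative
$$S'(t)=\langle\ln\rho_t,\mathcal L\rho_t\rangle=\sum\omega_{i\alpha\beta}\,\psi(x_{\alpha\beta}).$$
Also $J=\sum Y_i(\alpha,\beta)\overline{Z_i(\alpha,\beta)}(\pi_\alpha-\pi_\beta)$, so $|J|^2\le D\sum\omega_{i\alpha\beta}x_{\alpha\beta}^2$ by Cauchy--Schwarz. By \eqref{eq:psi}, $\psi(x)$ is a convex increasing function of $x^2$. Hence $S'\ge a\psi(|J|/\sqrt{aD})$. Integrate, using $0\le S\le\ln d$.

In general, apply this to $(1-\epsilon)\rho_0+\epsilon I/d$, let $\epsilon\to0$, and use Fatou's lemma.
\end{proof}

Assume from now on that $0\le\theta\le1$, so $p\le K$. On $E=\mathbb C^K\oplus\mathbb C^p$ define
$$Y_i=\begin{pmatrix}0&0\\B_i&0\end{pmatrix},\qquad X_i=\bar Y_i-\bar Y_i^T=\begin{pmatrix}0&-B_i^H\\A_i&0\end{pmatrix}.$$
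Let $\xi=K^{-1/2}\sum_{l=1}^Ke_l\otimes e_l\in E\otimes\mathbb C^K$. Let $\rho_t$ be the evolution of $\rho_0=\xi\xi^H$ under the matrices $Y_i\otimes I$. Its partial trace on $\mathbb C^K$ is always $I/K$. Its partial trace on $E$ is at most $I/K$, because this holds at $t=0$. Write $\|M\|_t^2=\tr(\rho_tM^HM)$, and put
$$F=\sum_jX_j\otimes B_j,\qquad\kappa=1-\frac\theta2-\frac\eta n .$$
Lemma \ref{lem:trace} gives $\eta\le(1-\theta)m$, so $1/2\le\kappa\le1$. The next lemma says that the walk forgets slowly.

\begin{lemma}\label{lem:decay}
$\|F\|_t\ge me^{-\kappa t}$ for all $t\ge0$.
\end{lemma}
\begin{proof}
Let $E'$ be a second copy of $E$, and consider the operator $\mathcal L$ on $E\oplus E'$ built from the matrices $Y_i\oplus Y_i^T$. It preserves each of the four blocks. On maps $X:E\to E'$ it acts as an operator $\mathcal L'$ with
$$\langle X,\mathcal L'X\rangle=\frac12\sum_i\big(\|Y_i^TX-XY_i\|^2+\|\bar Y_iX-XY_i^H\|^2\big).$$
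This form is invariant under $X\mapsto X^T$, so $\mathcal L'$ commutes with transposition. By \eqref{eq:car},
$$Y_i^TX_j-X_jY_i=\delta_{ij}I_K\oplus0,\qquad\bar Y_iX_j-X_jY_i^H=0\oplus(-T_{ij}^H).$$
Thus $\sum_j\langle X_j,\mathcal L'X_j\rangle=\kappa nK$ by Lemma \ref{lem:trace}, while $\sum_j\|X_j\|^2=nK$. Jensen's inequality on the spectrum of $\mathcal L'$ gives $\sum_j\langle X_j,e^{-t\mathcal L'}X_j\rangle\ge nKe^{-\kappa t}$. The matrix $e^{-t\mathcal L'}X_j$ is skew-symmetric, so
\begin{equation}\label{eq:jensen}
\sum_j\langle\bar Y_j,e^{-t\mathcal L'}X_j\rangle\ge mKe^{-\kappa t}.
\end{equation}

Put $\xi'=K^{-1/2}\sum_{l=1}^pe_{K+l}\otimes e_l\in E'\otimes\mathbb C^p$. Regard $\xi$ and $\xi'$ as vectors of $(E\oplus E')\otimes(\mathbb C^K\oplus\mathbb C^p)$, and let
$$\hat\rho=(e^{-t\mathcal L}\otimes\mathrm{id})\big((\xi+\xi')(\xi+\xi')^H\big)\ge0 .$$
The block of $\hat\rho$ on $E\otimes\mathbb C^K$ is $\rho_t$. Its block on $E'\otimes\mathbb C^p$ has trace $p/K\le1$. View $F$ as a map from the first of these spaces to the second. Then Cauchy--Schwarz gives $|\tr\hat\rho F|\le\|F\|_t$. On the other hand,
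$$\tr\hat\rho F=\sum_j\xi'^H\big(e^{-t\mathcal L'}X_j\otimes B_j\big)\xi=\frac1K\sum_j\langle\bar Y_j,e^{-t\mathcal L'}X_j\rangle,$$
and \eqref{eq:jensen} finishes the proof.
\end{proof}

We apply Lemma \ref{lem:tur} to $Y_i\otimes I$ and $Z_i=\sum_jY_j\otimes B_j^HB_i$.

\begin{lemma}\label{lem:est}
Put $y=\|F\|_t$ and $\lambda=1+\sqrt\eta$. Then
$$a\le m+\lambda,\qquad J\ge y^2-n,\qquad\sqrt D\le\sqrt{m+1}\,\big(\sqrt{y^2+n}+3\lambda\big).$$
\end{lemma}
\begin{proof}
We have $\sum_i(Y_iY_i^H+Y_i^HY_i)=\bar P\oplus\bar Q\le(m+1)I+W$, where $W=(\bar P-mI)\oplus(\bar Q-(m+\theta)I)$. The partial trace of $\rho_t$ on $E$ is at most $I/K$, so $\|W\otimes I\|_t^2\le\|W\|^2/K=\eta$. This gives the bound on $a$.

For the other two bounds, define
$$F_0=\sum_jA_j\otimes B_j,\qquad F_1=\sum_jB_j^H\otimes B_j,\qquad F_2=\sum_jB_j\otimes A_j .$$
Here $F_0$ and $F_2$ act on the summand $\mathbb C^K\otimes\mathbb C^K$ of $E\otimes\mathbb C^K$, and $F_1$ acts on the summand $\mathbb C^p\otimes\mathbb C^K$. Each is extended by zero. Thus $y^2=\|F_0\|_t^2+\|F_1\|_t^2$. On the relevant summands, \eqref{eq:car} gives
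\begin{gather*}
Z_i^H=(I\otimes B_i^H)F_1,\qquad Z_i=B_i\otimes I-(I\otimes A_i^H)F_2,\\
\sum_i(Y_i\otimes I)Z_i^H=F_1^HF_1,\qquad\sum_iZ_i^H(Y_i\otimes I)=I\otimes\bar P-F_0^HF_0,\\
F_2^HF_2=nI-P\otimes I-I\otimes\bar P+F_0^HF_0 .
\end{gather*}
The second line and $\bar P\le nI$ give $J\ge y^2-n$. The third line gives $\|F_1\|_t^2+\|F_2\|_t^2\le y^2+n$. Since $\sum_i\|Y_i\otimes I\|_t^2\le n$, the first line and the triangle inequality give
$$\sqrt D\le\Big(\|(I\otimes\bar Q^{1/2})F_1\|_t^2+\|(I\otimes Q^{1/2})F_2\|_t^2\Big)^{1/2}+\sqrt n .$$

Write $Q^{1/2}=\sqrt{m+\theta}\,I+R$. Then $\tr R^2\le\|Q-(m+\theta)I\|^2/m\le\eta K/m$. The $B_j$ are contractions and the partial trace of $\rho_t$ on $\mathbb C^K$ is $I/K$, so
$$\|(I\otimes R)F_2\|_t^2\le n\sum_j\|I\otimes RA_j\|_t^2=\frac nK\tr R^2Q\le2n\eta .$$
In the same way $\|(I\otimes\bar R)F_1\|_t^2\le2n\eta$. Hence
$$\sqrt D\le\sqrt{m+1}\sqrt{y^2+n}+\sqrt{4n\eta}+\sqrt n,$$
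and the last two terms add up to at most $3\lambda\sqrt m$.
\end{proof}

\begin{theorem}\label{thm:lp}
There is an absolute constant $C$ with the following property. If a COD with linear processing has $n\ge2$ columns and rate $1/2+\theta/n$ with $\theta\ge0$, then
$$\log_2p\ge\frac n{2-\theta}-C\log_2^2n .$$
\end{theorem}
\begin{proof}
By enlarging $C$ we may assume $m\ge2$. Put $r=e^{-\kappa t}$, so that $y\ge mr$ by Lemma \ref{lem:decay}. With $b=m/y+3\lambda$, Lemma \ref{lem:est} gives
$$\sqrt D\le\sqrt{m+\lambda}\,(y+b),\qquad J\ge y^2-n\ge(y+b)(y-b-n/y).$$
Put $\epsilon(r)=4\lambda/m+3/(mr)$. Whenever $r>\epsilon(r)$, it follows that
$$\frac{|J|}{\sqrt{(m+\lambda)D}}\ge\frac{y-3m/y-3\lambda}{m+\lambda}\ge\frac{mr-3/r-3\lambda}{m+\lambda}\ge r-\epsilon(r).$$
By \eqref{eq:psi}, the expression $a\psi(|J|/\sqrt{aD})$ is nonincreasing in $a$, so we may replace $a$ by $m+\lambda$. By convexity, the integrand in Lemma \ref{lem:tur} is therefore at least
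$$m\,\psi\big(\max(r-\epsilon(r),0)\big)\ge m\big(\psi(r)-\epsilon(r)\psi'(r)\big).$$

We have $|dt|=dr/(\kappa r)$ and $\psi'(r)\le4r/(1-r)$. Integrating over $1/m\le r\le1-1/m$ only, and using \eqref{eq:psi2},
$$\ln\big((K+p)K\big)\ge\frac m\kappa\int_{1/m}^{1-1/m}\Big(\frac{\psi(r)}r-\frac{4\epsilon(r)}{1-r}\Big)dr\ge\frac{n\ln2-C_1\lambda\ln n}\kappa$$
for an absolute constant $C_1$. Since $1/2\le\kappa\le1-\theta/2\le1$, we have $n/\kappa\ge2n/(2-\theta)+\eta$. Also $K\le2p$. Hence
$$\ln(6p^2)\ge\frac{2n\ln2}{2-\theta}+\eta\ln2-2C_1(1+\sqrt\eta)\ln n .$$
The last two terms add up to at least $-O(\ln^2n)$, uniformly in $\eta\ge0$.
\end{proof}

The exponent in Theorem \ref{thm:lp} is right at both ends. At $\theta=0$ it matches Theorem \ref{thm:adk}. At $\theta=1$, with $n$ even, it matches the delay of order $2^n/\sqrt n$ of the maximum rate designs.

We end with what is not proved here. With linear processing, the best known delay at rate $1/2$ is the least delay $\nu(n)$ of a rate $1$ real orthogonal design \cite{DR12}, which lies between $2^{n/2-1}$ and $2^{(n+1)/2}$. We expect $\nu(n)$ to be optimal, but Theorem \ref{thm:lp} loses a factor $2^{O(\log^2n)}$. Without linear processing and for $8\nmid n$, the bounds in Corollary \ref{cor:exact} differ by a factor $2$ for even $n$ and by about $2\sqrt2$ for odd $n$. For odd $n\ge5$, we also leave open whether linear processing can raise the rate above $1/2+1/(n+1)$.

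\end{document}
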